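\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{\R_+^\times}
\newcommand{\bG}{\mathbb G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
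\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Smooth functional calculus for Schwartz functions on filtered and sub-Riemannian tangent groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schwartz algebra of a Lie groupoid whose Lie algebroid carries a filtration, possibly of non-constant rank. We show that it is closed under smooth functional calculus exactly when compact subsets of the groupoid generate relatively compact subgroupoids. This covers all filtered manifolds, which answers a question of Mohsen, as well as sub-Riemannian structures which are not equiregular. The proof rests on an extension of Mohsen's theorem on differential operators on $C^*$-algebras.
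\end{abstract}
\tableofcontents

\section*{Introduction}
The tangent groupoid $\mathbb TM$ of a compact manifold $M$, due to Connes \cite{Con}, deforms $M\times M$ into $TM$. Schwartz functions on it were introduced by Carrillo Rouse \cite{CR} and, in a modified form, by Debord and Skandalis \cite{DS}. Mohsen \cite[Theorem A]{Moh} proved that the modified algebra is closed under smooth functional calculus in $C^*\mathbb TM$. A filtered manifold also has a tangent groupoid \cite{CP,vEY,HH}, on which Schwartz functions were studied by Ewert \cite{Ewe} and Cren \cite{Cre}. The article \cite{Moh} ends by asking whether its result extends to Ewert's algebra or to a variant of it.

We treat this question in a wider setting. Let $G\rightrightarrows M$ be a Hausdorff Lie groupoid with Lie algebroid $\fA$. By a \emph{filtration} we mean finitely generated $C^\infty(M)$-modules
$$\cF^1\subseteq\cdots\subseteq\cF^\kappa=\Gamma(\fA),\qquad[\cF^i,\cF^j]\subseteq\cF^{i+j},$$
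where $\cF^i=\Gamma(\fA)$ for $i\geq\kappa$. It is \emph{regular} if each $\cF^i$ is the module of sections of a subbundle. For $G=M\times M$, the regular filtrations are the filtered manifolds, and the general ones are the weighted sub-Riemannian structures of \cite{AMY}. For general $G$ see \cite{LB}.

The Schwartz algebra $\cS(G,\cF)$ consists of families $a=(a_t)_{t>0}$ in $C_c^\infty(G)$ which concentrate on $M$, at scale $t^i$ in the directions of $\cF^i$, with a Schwartz profile. See Definitions \ref{dfn:reg} and \ref{dfn:sing}. Let $A$ be its completion for any $C^*$-norm bounded by $\sup_t\norm{a_t}_I$, where $\norm{\cdot}_I$ is the usual $L^1$-norm of the groupoid. One can take $\sup_t\norm{a_t}_{C^*_rG}$ or, in the regular case, the full or reduced norm of the filtered adiabatic groupoid. Spectra are computed in the unitization of $M_n(A)$.

\begin{thmx}\label{A}
For every $G$ and $\cF$, the following conditions on $\cS=\cS(G,\cF)$ are equivalent.
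\begin{enumerate}
\item Every compact subset of $G$ lies in a relatively compact subgroupoid.
\item For all $n$, we have $f(a)\in M_n(\cS)$ whenever $a\in M_n(\cS)$ is normal, $f$ is smooth near $\spec(a)$ and $f(0)=0$.
\item For all $n$, we have $f(a)\in M_n(\cS)$ whenever $a\in M_n(\cS)$, $f$ is holomorphic near $\spec(a)$ and $f(0)=0$.
\end{enumerate}
\end{thmx}

The first condition holds for proper groupoids, and so for $M\times M$ whether or not $M$ is compact. Hence the answer to Mohsen's question is positive, and it remains so without equiregularity. As in \cite{DS,Moh}, we do not impose the conic support condition of \cite{CR}. Remark \ref{rem:support} shows that the result is false with that condition. For groupoids which fail the first condition, the obstruction disappears to infinite order at $t=0$.

\begin{thmx}\label{B}
Let $G$ and $\cF$ be arbitrary, $a\in\cS(G,\cF)$ self-adjoint, and $f\in C^\infty(\R)$ with $f(0)=0$. There is $b\in\cS(G,\cF)$ such that $\norm{f(a_t)-b_t}_{C^*G}=O(t^N)$ as $t\to0$, for every $N$.
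\end{thmx}

The proof in \cite{Moh} finds an exact Leibniz rule, with finitely many terms, for the derivative in $t$. We do not look for such a rule. We only use inequalities of the form
$$\norm{\delta(ab)-\sigma(a)\delta(b)}\leq q(a)\sum\norm{\delta'(b)},$$
where $\sigma$ preserves adjoints, $q$ is any continuous seminorm, and the $\delta'$ precede $\delta$ in a well-founded order. We call a family of such maps a \emph{differential system}, see Definition \ref{dfn:system}. The next result contains the main theorem of \cite{Moh} (Theorem B there), as we check in Example \ref{ex:Mohsen}.

\begin{thmx}\label{C}
Let $\cA$ be a locally convex $*$-algebra with a differential system, and $\pi:\cA\to A$ a continuous $*$-homomorphism into a $C^*$-algebra. Let $\overline\cA\subseteq A$ be the $*$-algebra of limits of the sequences $\pi(x_k)$, where $(x_k)$ is Cauchy in $\cA$. Then $\overline\cA$ has properties 2 and 3 of Theorem \ref{A}.
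\end{thmx}

If $\cA$ is complete, then $\overline\cA=\pi(\cA)$. It matters that $\pi$ may have a kernel. We will realize the algebra of an arbitrary filtration as a quotient of the algebra of a regular filtration on $G\times U(N)$. This is a global form of the lifting of Rothschild and Stein \cite{RS}.

Deriving a smooth calculus from polynomial growth is an idea of Dixmier \cite{Dix}, which Hulanicki \cite{Hul} applied to Schwartz functions on nilpotent groups. Graded Leibniz inequalities were studied by Blackadar and Cuntz \cite{BC} and by Kissin and Shulman \cite{KS}. Lauter, Monthubert and Nistor \cite{LMN} obtained holomorphic calculus for Schwartz spaces on continuous family groupoids, where only derivatives along the fibres are available. The difficulty here lies in the transverse derivatives. As in \cite{Moh}, we describe Schwartz functions by means of operators with polynomial coefficients, and our polynomials come from the Rees algebra of \cite{HH}.

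\paragraph{Organization of the article.}
\begin{itemize}
\item Section \ref{sec:1} introduces differential systems and proves Theorem \ref{C}.
\item Section \ref{sec:2} constructs a differential system on the Schwartz algebra of a regular filtration.
\item Section \ref{sec:3} gives the lifting and completes the proofs of Theorems \ref{A} and \ref{B}.
\end{itemize}

\section{Differential systems on \texorpdfstring{$*$}{*}-algebras}\label{sec:1}
We write $\R_+=[0,\infty)$ and $\Rp=(0,\infty)$. In a locally convex $*$-algebra, the product is assumed jointly continuous and the involution continuous. Polynomials carry the topology of $C^\infty(\R^p)$, in which they are dense.

\begin{dfn}\label{dfn:system}
Let $\cI$ be a partially ordered set without infinite strictly decreasing sequences. A \emph{differential system} on a locally convex $*$-algebra $\cA$ is a family of linear maps $\delta_i:\cA\to E_i$, $i\in\cI$, into Hilbert $C^*$-modules, with the following properties.
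\begin{enumerate}
\item The seminorms $\norm{\delta_i(a)}$ and $\norm{\delta_i(a^*)}$ define the topology of $\cA$.
\item For each $i$ there are a $*$-preserving linear map $\sigma_i:\cA\to\mathcal L(E_i)$, a continuous seminorm $q_i$ and a finite set $\cI_i\subseteq\{j:j<i\}$ such that, for $a,b\in\cA$,
$$\norm{\sigma_i(a)}\leq q_i(a),\qquad\norm{\delta_i(ab)-\sigma_i(a)\delta_i(b)}\leq q_i(a)\sum_{j\in\cI_i}\norm{\delta_j(b)}.$$
\end{enumerate}
\end{dfn}

A differential system restricts to any $*$-subalgebra. It also induces one on $M_n(\cA)$: apply $\delta_i$ entrywise, with values in $E_i^{n\times n}$, and let $a$ act on each column by the matrix $(\sigma_i(a_{kl}))$.

\begin{ex}\label{ex:Mohsen}
In \cite{Moh}, $\cA$ is a dense $*$-subalgebra of $A$, and $\mathcal D\subseteq\mathrm{End}(\cA)$ is a unital algebra of operators of finite order. Order $0$ means that $\delta(ab)=\delta(a)b$. Order $l$ means that
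$$\delta(ab)=\delta(a)\delta_{20}(b)+\delta_{10}(a)\delta(b)+\sum_{i=1}^r\delta_{1i}(a)\delta_{2i}(b),$$
where the $\delta_{1i},\delta_{2i}\in\mathcal D$ have order less than $l$ and $\delta_{20}$ preserves adjoints. Give $\cA$ the seminorms $\norm{\delta(a)}$ and $\norm{\delta(a^*)}$, and put $\delta^\dagger(a)=\delta(a^*)^*$. Then
$$\delta^\dagger(ab)-\delta_{20}(a)\delta^\dagger(b)=\delta^\dagger(a)\delta_{10}^\dagger(b)+\sum_{i=1}^r\delta_{2i}^\dagger(a)\delta_{1i}^\dagger(b),$$
while $\delta^\dagger(ab)=a\delta^\dagger(b)$ in order $0$. So the maps $\delta^\dagger:\cA\to A$ form a differential system. The algebra $\overline\cA$ is the algebra $\mathcal D(\cA)$ of \cite{Moh}.
\end{ex}

We prove Theorem \ref{C} after two lemmas. They involve only polynomials, so no completeness or closability is needed.

\begin{lem}\label{lem:two}
Let $\beta$ be a bilinear map from $\C[u_1]\times\C[u_2]$ to a seminormed space, with
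$$\norm{\beta(P_1,P_2)}\leq\norm{P_1}_{C^N[-R,R]}\norm{P_2}_{C^N[-R,R]}.$$
The induced linear map on $\C[u_1,u_2]$ satisfies $\norm{\beta(P)}\leq C\norm{P}_{C^{3N+2}([-R,R]^2)}$, where $C$ depends only on $N$ and $R$.
\end{lem}
\begin{proof}
Write $P=\sum_k\tau_k(u_1/R)P_k(u_2)$, where $\tau_k$ is the $k$th Chebyshev polynomial. Then $P_k(u_2)$ is the $k$th cosine coefficient of $\theta\mapsto P(R\cos\theta,u_2)$. Integrating by parts $2N+2$ times gives $\norm{P_k}_{C^N}\leq C(1+k)^{-2N-2}\norm P_{C^{3N+2}}$. Markov's inequality gives $\norm{\tau_k(\cdot/R)}_{C^N}\leq C(1+k)^{2N}$. Now sum over $k$.
\end{proof}

For $P\in\C[u]$, let
$$P^{[1]}(u_1,u_2)=\frac{P(u_1)-P(u_2)}{u_1-u_2}=\int_0^1P'(\theta u_1+(1-\theta)u_2)\,d\theta.$$
This depends continuously on $P$. For linear maps $S:\cE\to\cE$, $\delta:\cE\to E$, $T:E\to E$ and for $b\in\cE$, we have
\begin{equation}\label{eq:tel}
\delta(P(S)b)=P(T)\delta(b)+\beta(P^{[1]}),\qquad\beta(P_1,P_2)=P_1(T)(\delta S-T\delta)P_2(S)b.
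\end{equation}
Indeed, for $P=u^m$ this is the telescoping sum $\delta S^m-T^m\delta=\sum_{k<m}T^{m-1-k}(\delta S-T\delta)S^k$.

\begin{lem}\label{lem:poly}
Let $\cI$, $\cI_i$, $E_i$ be as in Definition \ref{dfn:system}, and let $\delta_i:\cE\to E_i$ be linear maps on a vector space. Let $S:\cE\to\cE$ be linear and $b\in\cE$. Suppose there are constants $C_i$ and self-adjoint $T_i\in\mathcal L(E_i)$ with $\norm{T_i}\leq C_i$, $\norm{\delta_i(b)}\leq C_i$ and
$$\norm{\delta_i(Sc)-T_i\delta_i(c)}\leq C_i\sum_{j\in\cI_i}\norm{\delta_j(c)},\qquad c\in\cE.$$
Then $\norm{\delta_i(P(S)b)}\leq\nu_i(P)$ for all $P\in\C[u]$, where $\nu_i$ is a continuous seminorm on $C^\infty(\R)$ which depends only on the family $(C_j,\cI_j)_j$.
\end{lem}
\begin{proof}
We use well-founded induction on $i$ and apply \eqref{eq:tel} to $\delta_i$ and $T_i$. Since $T_i$ is self-adjoint, $\norm{P(T_i)}\leq\sup_{[-C_i,C_i]}|P|$. By the induction hypothesis,
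$$\norm{\beta(P_1,P_2)}\leq C_i\sup_{[-C_i,C_i]}|P_1|\sum_{j\in\cI_i}\nu_j(P_2).$$
So Lemma \ref{lem:two} bounds $\beta(P^{[1]})$ by a continuous seminorm of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\overline{M_n(\cA)}=M_n(\overline\cA)$, we may take $n=1$. Let $\cA^+$ be the unitization, with the product topology. We first show:
\begin{itemize}
\item[$(*)$] As $x$ ranges over a bounded set of self-adjoint elements of $\cA^+$, the maps $P\mapsto P(x)$ from $\C[u]$ to $\cA^+$ are equicontinuous.
\end{itemize}
Write $x=\lambda+x_0$ with $\lambda\in\R$ and $x_0\in\cA$. Then $P(x)=P(\lambda)+\tilde P(x_0)x_0$, where $\tilde P(u)=P^{[1]}(\lambda+u,\lambda)$. Apply Lemma \ref{lem:poly} with $S$ the left multiplication by $x_0$, with $b=x_0$ and $T_i=\sigma_i(x_0)$. The constants can be chosen independently of $x$. The adjoints are controlled too, because $P(x)^*=\bar P(x)$. This proves $(*)$.

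Let $a=\lim\pi(x_k)$ with $(x_k)$ Cauchy, and hence bounded. In each case below we define equicontinuous linear maps $\Lambda_k$ from polynomials to $\cA^+$. For fixed $P$, the element $\Lambda_k(P)$ will be a fixed noncommutative polynomial in $x_k$ and $x_k^*$, so it is Cauchy in $k$. If $P_k\to g$ in $C^\infty$, equicontinuity then shows that $y_k=\Lambda_k(P_k)$ is Cauchy and that
\begin{equation}\label{eq:lim}
\lim_k\pi(y_k)=\lim_m\lim_k\pi(\Lambda_k(P_m)).
\end{equation}
It suffices to arrange that this limit is $f(a)$. The scalar part of $y_k$ then tends to $f(0)=0$ and can be removed.

\emph{Smooth calculus.} Let $a$ be normal. After a cutoff, we may assume that $f\in C^\infty(\R^2)$. Write $x_k=x_k'+ix_k''$ with $x_k',x_k''$ self-adjoint, and set $\Lambda_k(u_1^pu_2^q)=(x_k')^p(x_k'')^q$. These maps are equicontinuous by $(*)$, the continuity of the product and Lemma \ref{lem:two}. Take $g=f$. Then \eqref{eq:lim} equals $\lim_mP_m(\operatorname{Re}a,\operatorname{Im}a)=f(a)$.

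\emph{Holomorphic calculus.} Let $\mathcal C$ be a cycle surrounding $\spec(a)$ in the domain of $f$. There is $\epsilon>0$ such that $(z-a)^*(z-a)$ has spectrum in $[\epsilon,\epsilon^{-1}]$ for all $z\in\mathcal C$. Take $g\in C^\infty(\R)$ equal to $1/u$ on this interval, and set
$$\Lambda_k(P)=\frac1{2\pi i}\int_{\mathcal C}f(z)\,P\big((z-x_k)^*(z-x_k)\big)(z-x_k)^*\,dz.$$
The integrand lies in a finite-dimensional subspace of $\cA^+$, and $(*)$ gives equicontinuity. The limit \eqref{eq:lim} is $\frac1{2\pi i}\int_{\mathcal C}f(z)(z-a)^{-1}dz=f(a)$.
\end{proof}

\section{Schwartz functions for regular filtrations}\label{sec:2}
Sections of $\fA$ are viewed as right-invariant vector fields, tangent to the fibres $G_x=s^{-1}(x)$. A positive smooth density on $\fA$ gives right-invariant measures $\lambda_x$ on $G_x$. The convolution, adjoint and $I$-norm on $C_c^\infty(G)$ are
\begin{gather*}
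f*g(\gamma)=\int f(\gamma\eta^{-1})g(\eta)\,d\lambda_{s(\gamma)}(\eta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})},\\
\norm f_I=\sup_x\max\big(\norm f_{L^1(\lambda_x)},\norm{f^*}_{L^1(\lambda_x)}\big).
\end{gather*}
In this section $\cF^i=\Gamma(H^i)$ for subbundles $H^i$, and $Q=\sum_ii\operatorname{rank}(H^i/H^{i-1})$ with $H^0=0$. Put $\Omega=G\times\Rp$. We identify a function $a$ on $\Omega$ with the family $a_t=t^{-Q}a(\cdot,t)$, and we set
$$(a\star b)_t=a_t*b_t,\qquad(a^*)_t=(a_t)^*,\qquad\norm a_I=\sup_t\norm{a_t}_I.$$
The words ``locally'' and ``supported over'' always refer to $G$, with $t$ ranging over all of $\Rp$.

\paragraph{Charts.}
We cover $G$ by charts $\cU$ of two kinds. Each comes with coordinates $\zeta$ on $\cU\times\Rp$ and a ring $\cO_\cU$.
\begin{itemize}
\item \emph{Exponential charts.} Take sections $X_1,\dots,X_n$ with weights $d_j$ such that, near a given unit, those with $d_j\leq i$ form a frame of $H^i$. The chart is $(x,w)\mapsto\exp(\sum w_jX_j)x$, with $x$ in a small coordinate patch of $M$ and $w$ in a small ball. Write $w=t\cdot v=(t^{d_j}v_j)_j$. Put $\zeta=(x,v,t)$ and $\cO_\cU=C^\infty(\cU)[v,t]$.
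\item \emph{Outer charts.} Here $\cU\subseteq G\setminus M$ has coordinates $(x,y)$, where $x$ is the source. Put $\zeta=(x,y,t)$ and $\cO_\cU=C^\infty(\cU)[t,t^{-1}]$.
\end{itemize}
In both cases $\cO_\cU$ contains the $\zeta_i$ and is stable under the $\partial/\partial\zeta_i$. The measure $t^{-Q}d\lambda_x$ equals $\omega\,dv$ in the first case and $t^{-Q}\omega\,dy$ in the second, with $\omega\in C^\infty(\cU)$ positive.

Allowing $t=0$ in the exponential charts gives the filtered adiabatic groupoid $\bG$. For $G=M\times M$, this is the tangent groupoid of the filtered manifold \cite{vEY}.

\begin{dfn}\label{dfn:reg}
The space $\cS(\bG)$ consists of the $a\in C^\infty(\Omega)$, supported over a compact subset of $G$, such that $g\,\partial_\zeta^\alpha(\chi a)$ is bounded for every chart $\cU$, every $\chi\in C_c^\infty(\cU)$, every $g\in\cO_\cU$ and every $\alpha$. For $L\subseteq G$ relatively compact, $\cS_L$ is the subspace of functions vanishing outside $L\times\Rp$, with the topology given by these bounds.
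\end{dfn}

In an exponential chart, this says that $\chi a$ is a Schwartz function of $(x,v,t)$ on a half-space. In an outer chart, it says that $\chi a$ and its derivatives decrease rapidly as $t\to0$ and as $t\to\infty$.

\paragraph{Operators with polynomial coefficients.}
For $k\geq1$, let $I_k$ be the ideal of $f\in C^\infty(G)$ such that $Y_1\cdots Y_lf$ vanishes on $M$ whenever $l\geq0$, $Y_i\in\Gamma(H^{j_i})$ and $\sum j_i<k$. For $k\leq0$, let $I_k=C^\infty(G)$. A function vanishing near $M$ lies in every $I_k$.

Put $\langle\alpha\rangle=\sum d_j\alpha_j$. A function of $(x,w)$ has \emph{order $\geq k$} if its derivatives $\partial_w^\alpha$ vanish at $w=0$ for $\langle\alpha\rangle<k$. By Taylor's formula, this means that it is a finite sum $\sum w^\alpha f_\alpha$ with $\langle\alpha\rangle\geq k$ and $f_\alpha$ smooth.

The next lemma expresses the known compatibility of the ideals $I_k$ with the groupoid structure, compare \cite{HH,Loi}. We prove it in the form we need.

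\begin{lem}\label{lem:I}
Let $k\geq1$.
\begin{enumerate}
\item A function lies in $I_k$ if and only if it has order $\geq k$ in exponential charts covering $M$.
\item The ideal $I_k$ is invariant under $\gamma\mapsto\gamma^{-1}$.
\item Let $f\in I_k$. Near each composable pair, $f(\gamma_1\gamma_2)-f(\gamma_2)$ is a finite sum of terms $h(\gamma_1,\gamma_2)f'(\gamma_1)f''(\gamma_2)$, with $h$ smooth, $f'\in I_i$, $f''\in I_{k-i}$ and $1\leq i\leq k$.
\end{enumerate}
\end{lem}
\begin{proof}
1. We have $\partial_w^\alpha f(x,0)=X^{(\alpha)}f(x)$, where $X^{(\alpha)}$ is the symmetrized product of the $X_j$. This gives one implication. For the other, note that commuting two letters of a word produces a shorter word of no larger weight. By induction on the length, every word of weight less than $k$ is locally a combination, with smooth coefficients, of the $X^{(\alpha)}$ with $\langle\alpha\rangle<k$.

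2. In an exponential chart, inversion has the form $(x,w)\mapsto(x'(x,w),-w)$, where $x'$ is the range. Such a map preserves the order.

3. If $\gamma_1\notin M$ at the given pair, take $i=k$, $f''=1$, and $f'$ equal to $1$ near $\gamma_1$ and to $0$ near $M$. Otherwise write $\gamma_1=\exp(\sum w_jX_j)r(\gamma_2)$. The difference $F=f(\gamma_1\gamma_2)-f(\gamma_2)$ vanishes at $w=0$, so
$$F=\sum_jw_jF_j,\qquad F_j=\int_0^1(\partial_{w_j}F)(\theta w,\gamma_2)\,d\theta.$$
If $\gamma_2\notin M$, take $i=1$, $f'=w_j$, and $f''$ equal to $1$ near $\gamma_2$ and to $0$ near $M$.

In the remaining case, write also $\gamma_2=\exp(\sum w_j'X_j)x$. By right invariance, the derivative $\partial_w^\alpha\partial_{w'}^{\alpha'}$ of $f(\gamma_1\gamma_2)$ at the origin is $X^{(\alpha')}X^{(\alpha)}f(x)$. So $F$ has order $\geq k$ in $(w,w')$, and $F_j$ has order $\geq k-d_j$. Hence $F$ is a sum of smooth multiples of $w^\alpha w'^{\alpha'}$ with $\alpha\neq0$ and $\langle\alpha\rangle+\langle\alpha'\rangle\geq k$. Take $i=\min(k,\langle\alpha\rangle)$, and cut off the two monomials.
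\end{proof}

Let $\cO$ be the space of functions on $\Omega$ which are locally finite sums $\sum_{k\in\mathbb Z}t^{-k}f_k$ with $f_k\in I_k$; the number of terms is thus finite over each compact set. Since $t^{-k}w^\alpha=t^{\langle\alpha\rangle-k}v^\alpha$, Lemma \ref{lem:I}.1 gives
\begin{equation}\label{eq:local}
\chi\cO=\chi\cO_\cU,\qquad\chi\in C_c^\infty(\cU),
\end{equation}
in every chart. In particular $\cO$ is a ring. Let $\cV$ be the space of real vector fields on $\Omega$ which preserve $\cO$. By \eqref{eq:local}, these are the fields whose coefficients in the coordinates $\zeta$ lie locally in $\cO_\cU$. Let $\cP$ be the algebra of operators generated by $\cO$ and $\cV$.

Fix a positive smooth density $dx$ on $M$. We write $\norm\cdot_2$ for the norm of $L^2(\Omega)$ with respect to $t^{-Q}d\lambda_x\,dx\,dt$.

\begin{lem}\label{lem:norms}
Let $L$ be compact and $a\in C^\infty(\Omega)$ supported over $L$. Then $a\in\cS_L$ if and only if $\norm{Da}_\infty<\infty$ for all $D\in\cP$, if and only if $\norm{Da}_2<\infty$ for all $D\in\cP$. Either family of seminorms defines the topology of $\cS_L$, which is a Fréchet space. The involution and the norm $\norm\cdot_I$ are continuous on $\cS_L$.
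\end{lem}
\begin{proof}
By \eqref{eq:local}, the elements of $\cP$ are locally the operators $\sum g_\alpha\partial_\zeta^\alpha$ with $g_\alpha\in\cO_\cU$. This gives the first equivalence, and shows that a finite family of charts and cutoffs covering $L$ suffices in Definition \ref{dfn:reg}. So $\cS_L$ is Fréchet.

By the local form of the measure, rapid decrease bounds the $L^2$-norms and the integrals $\int|a|\,t^{-Q}d\lambda_x$. Conversely, the Sobolev inequality on a half-space, applied to $g\,\partial_\zeta^\alpha(\chi a)$ extended by zero, bounds uniform norms by $L^2$-norms. Finally, inversion preserves $\cO$ by Lemma \ref{lem:I}.2, and hence preserves $\cV$ and $\cP$. So the involution is continuous, and so is $\norm\cdot_I$.
\end{proof}

Call $W\in\cV$ \emph{projectable} if it is related by $(s,t)$ to a vector field on $M\times\Rp$. The fields of $\cV$ tangent to the fibres of $(s,t)$ are projectable. Moreover $\partial_t$, and every vector field on $M$, has a lift in $\cV$: lift it in each chart with $v$ or $y$ held fixed, and patch by a partition of unity on $G$. Hence the projectable fields generate $\cV$ locally over $\cO$.

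Let $\cI$ be the set of expressions
$$\delta=t^j\,g\,W_1\cdots W_l,\qquad j,l\geq0,$$
where the $W_i$ are projectable, and either $g=1$ and $k=0$, or $g\in t^{-k}I_k$ with $k\geq1$. We order $\cI$ by comparing the pairs $(l,k)$ lexicographically. This order is well founded. By the preceding paragraph and Lemma \ref{lem:norms}, the seminorms $\norm{\delta a}_2$, $\delta\in\cI$, characterize $\cS_L$ and define its topology.

\paragraph{Commutators with convolution.}
Let $G^{[2]}=\{(\gamma,\eta):s(\gamma)=s(\eta)\}$. Let $p_0,p_1,p_2:G^{[2]}\times\Rp\to\Omega$ send $(\gamma,\eta,t)$ to $(\gamma\eta^{-1},t)$, $(\gamma,t)$ and $(\eta,t)$. For a kernel $F$ on $G^{[2]}\times\Rp$, put
$$\Op(F)b(\gamma,t)=t^{-Q}\int F(\gamma,\eta,t)\,b(\eta,t)\,d\lambda_{s(\gamma)}(\eta).$$
Thus $\Op(p_0^*a)b=a\star b$. Right invariance and the Schur test on each fibre give
\begin{equation}\label{eq:Schur}
\norm{\Op(F)b}_2\leq\norm a_I\norm b_2\qquad\text{whenever }|F|\leq|p_0^*a|.
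\end{equation}

\begin{prop}\label{prop:comm}
Let $L,L'\subseteq G$ be compact, let $h_0\in C^\infty(G^{[2]})$ be bounded, and put $T_a=\Op(h_0\,p_0^*a)$. For every $\delta\in\cI$ there are a continuous seminorm $q$ on $\cS_L$ and finitely many $\delta'<\delta$ such that
$$\norm{\delta T_ab-T_a\delta b}_2\leq q(a)\sum_{\delta'}\norm{\delta'b}_2,\qquad a\in\cS_L,\ b\in\cS_{L'}.$$
\end{prop}
\begin{proof}
Let $\cO^{[2]}$ be the ring of functions which are, near each point of $G^{[2]}$, finite sums of terms $h\,(p_1^*g)(p_2^*g')$ with $h\in C^\infty(G^{[2]})$ and $g,g'\in\cO$. It has three properties.
\begin{enumerate}
\item[(a)] $p_0^*\cO\subseteq\cO^{[2]}$. To see this, apply Lemma \ref{lem:I}.3 to the pair $(\gamma,\eta^{-1})$ and use Lemma \ref{lem:I}.2.
\item[(b)] Over a compact subset of $G^{[2]}$, each element of $\cO^{[2]}$ is a finite sum of terms $h\,(p_0^*g)(p_2^*g')$. This is Lemma \ref{lem:I}.3 for the pair $(\gamma\eta^{-1},\eta)$.
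\item[(c)] For $W$ projectable, let $W^{[2]}$ be the vector field on $G^{[2]}\times\Rp$ related to $W$ by both $p_1$ and $p_2$. Then $W^{[2]}$ preserves $\cO^{[2]}$. This is clear for the factors $p_1^*g$ and $p_2^*g'$. For $h$ it follows from the chain rule, since $h$ is locally a smooth function of the coordinates of $\gamma$ and $\eta$.
\end{enumerate}
By a \emph{standard kernel} we mean a finite sum of terms $c\,p_0^*(Da)$, where $c\in\cO^{[2]}$ and $D\in\cP$ do not depend on $a\in\cS_L$. We claim that $W^{[2]}$ preserves standard kernels.

Take a finite partition of unity near $L$ by functions $\chi$ supported in charts, and cutoffs $\chi'$ equal to $1$ near $\supp\chi$. List the pairs $(\chi\,\partial/\partial\zeta_i,\ \chi'\zeta_i)$ as $(V_\nu,g_\nu)\in\cV\times\cO$. Every $a'$ supported over $L$ satisfies $da'=\sum_\nu(V_\nu a')\,dg_\nu$. Therefore
$$W^{[2]}(p_0^*a')=\sum_\nu W^{[2]}(p_0^*g_\nu)\;p_0^*(V_\nu a').$$
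The claim follows from (a) and (c).

Differentiation under the integral sign gives
\begin{equation}\label{eq:W}
W\Op(F)=\Op(F)W+\Op\big(W^{[2]}F+(p_2^*\dv W)F\big),
\end{equation}
where $\dv W$ is the divergence with respect to the measures $t^{-Q}d\lambda_x$. In an exponential chart and in an outer chart, respectively, it equals
$$\frac{W\omega}\omega+\sum_j\partial_{v_j}(Wv_j)\qquad\text{and}\qquad\frac{W\omega}\omega-Q\frac{Wt}t+\sum_j\partial_{y_j}(Wy_j).$$
So $\dv W\in\cO$.

Let $\delta=t^jgW_1\cdots W_l$. Iterating \eqref{eq:W} and multiplying by $t^jg$, we obtain
$$\delta T_a-T_a\delta=\Op\big(t^j(p_1^*g-p_2^*g)\,h_0\,p_0^*a\big)W_1\cdots W_l+\sum_{W'}\Op(F_{W'})W'.$$
Here the $W'$ are words in the $W_i$ of length less than $l$, and the $F_{W'}$ are standard kernels. When this is applied to $b$, only the compact set $\{\gamma\eta^{-1}\in L,\ \eta\in L'\}$ matters.

On that set, (b) bounds $|F_{W'}|$ by a finite sum of terms $|p_0^*(Da)|\,|p_2^*g'|$ with $D\in\cP$. We may take each $g'$ to be a nonnegative power of $t$ or an element of some $t^{-k'}I_{k'}$ with $k'\geq1$. By \eqref{eq:Schur}, such a term contributes at most $\norm{Da}_I\norm{g'W'b}_2$. We have $g'W'<\delta$ because $W'$ is shorter.

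The first kernel vanishes if $k=0$. If $g=t^{-k}f$ with $k\geq1$, Lemma \ref{lem:I}.3 bounds it by a finite sum of terms
$$C\,|p_0^*(t^{j-i}f'a)|\;|p_2^*g''|,\qquad f'\in I_i,\quad1\leq i\leq k.$$
Here $g''\in t^{-(k-i)}I_{k-i}$ if $i<k$, and $g''=1$ if $i=k$. Such a term contributes at most $C\norm{t^{j-i}f'a}_I\norm{g''W_1\cdots W_lb}_2$, and $g''W_1\cdots W_l<\delta$. All the seminorms of $a$ which have occurred are continuous by Lemma \ref{lem:norms}.
\end{proof}

\paragraph{Functional calculus.}
Take $h_0=1$. Proposition \ref{prop:comm} and \eqref{eq:Schur} show that convolution is continuous from $\cS_L\times\cS_{L'}$ to $\cS_{LL'}$. So $\cS(\bG)$ is a $*$-algebra.

\begin{theorem}\label{thm:reg}
If $\Gamma\subseteq G$ is a relatively compact subgroupoid, then $\cS_\Gamma$ is a Fréchet $*$-algebra, and the maps $\delta:\cS_\Gamma\to L^2(\Omega)$, $\delta\in\cI$, form a differential system on it.
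\end{theorem}
\begin{proof}
The space $\cS_\Gamma$ is closed in $\cS_{\overline\Gamma}$, and it is stable under products and adjoints. Let $\sigma(a)$ be left convolution by $a$ on $L^2(\Omega)$. Then $\sigma(a^*)=\sigma(a)^*$ and $\norm{\sigma(a)}\leq\norm a_I$. The required inequality is Proposition \ref{prop:comm} with $h_0=1$.
\end{proof}

Together with Theorem \ref{C}, this shows that condition 1 of Theorem \ref{A} implies conditions 2 and 3 for $\cS(\bG)$.

\begin{prop}\label{prop:flat}
The conclusion of Theorem \ref{B} holds for $\cS(\bG)$.
\end{prop}
\begin{proof}
Let $a\in\cS_L$ be self-adjoint, with $L$ compact and $s(L)\subseteq L$. Choose a real $\chi\in C_c^\infty(G)$ equal to $1$ near $L$. Put $L'=\supp\chi\cap s^{-1}(s(L))$ and $Sc=\chi\,(a\star\chi c)$.

This is the operator $T_a$ for $h_0=\chi(\gamma)\chi(\eta)$. It preserves $\cS_{L'}$ and is bounded and self-adjoint on $L^2(\Omega)$. By Proposition \ref{prop:comm} and Lemma \ref{lem:poly}, the map $P\mapsto P(S)a$ extends to a continuous map $C^\infty(\R)\to\cS_{L'}$.

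For $c\in\cS_{L'}$, we have
$$a\star c-Sc=a\star\big((1-\chi)c\big)+(1-\chi)(a\star\chi c).$$
The functions $(1-\chi)c$ and $(1-\chi)(a\star\chi c)$ are supported over a fixed compact subset of $G\setminus M$. So for each $N$ there is a continuous seminorm $q_N$ with $\norm{(a\star c-Sc)_t}_{C^*G}\leq t^Nq_N(c)$.

Now apply \eqref{eq:tel} with $\delta(c)=c_t\in C^*G$, with $T$ the multiplication by $a_t$, and with $b=a$. Lemma \ref{lem:two} gives
$$\norm{(P(S)a)_t-P(a_t)a_t}_{C^*G}\leq t^N\nu_N(P),$$
where $\nu_N$ is a continuous seminorm independent of $t$. Let $P$ tend to the smooth function $f(u)/u$. The limit of $P(S)a$ is the required element of $\cS(\bG)$.
\end{proof}

\begin{rem}\label{rem:support}
Let $G=M\times M$.
\begin{enumerate}
\item Ewert \cite{Ewe} uses the coordinates of Choi and Ponge, which lead to the same decay conditions as exponential coordinates, see \cite{Cre}. Her functions also vanish for large $t$. This makes no difference, because the elements of $\cS_\Gamma$ which vanish for $t\geq t_0$ form a closed $*$-subalgebra, to which Theorem \ref{C} applies.
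\item The conic condition of \cite{CR} asks that the support lie in a compact subset of $M\times M\times\R_+$ which meets $t=0$ only on the diagonal. It is incompatible with functional calculus. Indeed, let $M$ be compact, connected and of positive dimension. Take $a\in C_c^\infty(\bG)$ nonnegative, positive at $(x,x,t)$ for $t\leq1$, and with $\norm a_I<1$. Then $a$ satisfies the conic condition, but $a(1-a)^{-1}=\sum_{k\geq1}a^k$ is positive on all of $M\times M\times(0,1]$.
\end{enumerate}
\end{rem}

\section{Schwartz functions for arbitrary filtrations}\label{sec:3}
Let $\cF$ be any filtration. A \emph{generating family} is a list $X=(X_1,\dots,X_m)$ with weights $d_j\geq1$ such that, for every $i$, the $X_j$ with $d_j\leq i$ generate $\cF^i$. The map $\exp_X(x,w)=\exp(\sum w_jX_j)x$ is a submersion from a neighbourhood $\mathcal N$ of $M\times\{0\}$ in $M\times\R^m$ to $G$. We keep the notation $t\cdot v$ and the notion of order from Section \ref{sec:2}.

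Call $\phi\in C^\infty(M\times\R^m\times\R_+)$ \emph{admissible} if $(x,t\cdot v)$ stays in a compact subset of $\mathcal N$ on its support, and all its derivatives decrease rapidly in $(v,t)$, uniformly in $x$. Such a function defines a family $[\phi]_X$ in $C_c^\infty(G)$ by
$$\int_{G_x}([\phi]_X)_t\,u\,d\lambda_x=\int_{\R^m}\phi(x,v,t)\,u\big(\exp_X(x,t\cdot v)\big)\,dv,\qquad u\in C(G_x).$$
Let $\cJ$ be the space of smooth functions $a_t(\gamma)$ on $G\times\Rp$, supported over a compact subset of $G$, all of whose derivatives decrease rapidly as $t\to0$ and as $t\to\infty$.

\begin{dfn}\label{dfn:sing}
The space $\cS(G,\cF)$ consists of the families $[\phi]_X+c$, with $\phi$ admissible and $c\in\cJ$.
\end{dfn}

For $G=M\times M$ and $\phi$ compactly supported, families of this form underlie the calculus of \cite{AMY}.

If $\phi$ vanishes for small $t$, or for $(x,t\cdot v)$ near $M\times\{0\}$, then $[\phi]_X\in\cJ$. Indeed, $\phi$ is then rapidly decreasing at $t=0$ and $t=\infty$ as a function of $(x,w,t)$, and it is pushed forward by a submersion. So, modulo $\cJ$, we may assume that $t$ and $t\cdot v$ are as small as we like on $\supp\phi$.

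\paragraph{Change of generators.}
The following is a Schwartz version of the change of generating family in \cite{AMY}.

\begin{lem}\label{lem:change}
The space $\cS(G,\cF)$ does not depend on $X$.
\end{lem}
\begin{proof}
Two generating families can be concatenated. So it suffices to compare $X$ with $X'=(X,Y)$, where $Y_i\in\cF^{d_i'}$ has weight $d_i'$. Write $[X_i,X_l]=\sum_kc_{il}^kX_k$, with $c_{il}^k=0$ unless $d_k\leq d_i+d_l$. The variational equation of the flow gives
$$\partial_{w_j}\exp_X(x,w)=\sum_kB_j^k(1)\,X_k\big(\exp_X(x,w)\big),$$
where the matrix $B(\theta)$ solves
$$\dot B=1-ZB,\qquad B(0)=0,\qquad Z_l^k=\sum_iw_i\,c_{il}^k\big(r(\exp_X(x,\theta w))\big).$$
The matrices whose $(k,l)$ entry has order $\geq d_k-d_l$ in $w$ form a unital algebra, closed in the $C^\infty$ topology. This algebra contains $Z$, and hence $B(1)$ by Picard iteration. We have $B(1)=1$ at $w=0$. By the Cayley--Hamilton theorem, the algebra also contains $B(1)^{-1}$ near $w=0$.

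It follows that the field $\hat X_k=\sum_j(B(1)^{-1})_k^j\,\partial_{w_j}$ is related to $X_k$ by $\exp_X$, and lowers the order by at most $d_k$. Each $Y_i$ is a combination of the $X_k$ with $d_k\leq d_i'$. So it has a lift $\hat Y_i$ which lowers the order by at most $d_i'$. For fixed $x$, put
$$\Psi(x,w,w')=\exp\Big(\sum w_k\hat X_k+\sum w_i'\hat Y_i\Big)(0).$$
Then $\exp_{X'}(x,w,w')=\exp_X(x,\Psi)$, and $\partial_w\Psi=1$ at the origin. The Taylor coefficients of $\Psi_j$ are obtained by applying words in the $\hat X_k,\hat Y_i$ to the coordinate $w_j$ at $0$. So $\Psi_j$ has order $\geq d_j$ in $(w,w')$.

Thus $\Theta(x,w,w')=(x,\Psi,w')$ is a diffeomorphism between neighbourhoods of $M\times\{0\}$. For each $x$, pullback by $\Theta$ is an automorphism of the germs at the origin, which maps the ideal of germs of order $\geq k$ into itself. This ideal has finite codimension, so it is mapped onto itself. Hence $\Theta^{-1}$ also preserves the order.

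Now substitute $(w,w')=t\cdot(v,v')$ in the source and in the target. The components of $\Theta$ and $\Theta^{-1}$ become polynomials in $(v,v',t)$ whose coefficients are smooth functions of $(x,w,w')$. The Jacobian is a smooth nonvanishing function of $(x,w,w')$. So pushing forward the densities $\phi\,dv\,dv'$ by $\Theta$ is a bijection $\phi\mapsto\phi'$ between the admissible functions for which $(w,w')$ stays in these neighbourhoods. By construction,
$$[\phi]_{X'}=\Big[\int\phi'\,dv'\Big]_X.$$
This gives one inclusion. For the other, let $\phi_0$ be admissible for $X$, with $t$ and $t\cdot v$ small on its support. Take $\phi'=\phi_0(x,v,t)\psi(v')$, where $\psi\in C_c^\infty$ has integral $1$.
\end{proof}

This proof does not enlarge the support in $x$. It also applies to families which generate only over an open set containing that support. For a regular filtration we may therefore use local frames, and a partition of unity gives $\cS(G,\cF)=\cS(\bG)$. Here we use that $\cJ\subseteq\cS(\bG)$, which holds because the coefficients of the operators in $\cP$, in ordinary coordinates on $G\times\Rp$, are locally Laurent polynomials in $t$.

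\paragraph{Lifting to a regular filtration.}
\begin{prop}\label{prop:lift}
There are a unitary group $K=U(N)$ and a regular filtration on the algebroid of $G'=G\times K\rightrightarrows M$ such that
$$\varpi(a)_t(\gamma)=\int_Ka_t(\gamma,k)\,dk$$
maps $\cS(\bG')$ onto $\cS(G,\cF)$. The map $\varpi$ is a $*$-homomorphism, and $\norm{\varpi(a)_t}_I\leq\norm{a_t}_I$. In particular, $\cS(G,\cF)$ is a $*$-algebra.
\end{prop}
\begin{proof}
Fix a generating family $X$ with weights at most $\kappa$. Let $\mathfrak f$ be the free Lie algebra on generators $z_j$ of weights $d_j$. Let $\mathfrak f_i$ be the span of the brackets of weight at most $i$.

We first find a homomorphism $\mathfrak f\to\mathfrak u(N)$ which is injective on $\mathfrak f_\kappa$. Let the $z_j$ act by left multiplication on the quotient of the free associative algebra over $\C$ by the words of length greater than $\kappa$. Let $N$ be the dimension of this quotient. We obtain a point of $\mathfrak{gl}_N(\C)^m$ at which a basis of $\mathfrak f_\kappa$ takes linearly independent values over $\C$. So some minor is a nonzero polynomial on $\mathfrak{gl}_N(\C)^m$. It cannot vanish identically on the real form $\mathfrak u(N)^m$. Choose $(Z_1,\dots,Z_m)\in\mathfrak u(N)^m$ where it is nonzero.

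The algebroid of $G'$ is $\fA'=\fA\times\mathfrak u(N)$. Let $\iota:\mathfrak f\to\Gamma(\fA')$ be the homomorphism with $\iota(z_j)=(X_j,Z_j)$. The second components of the sections $\iota(p)$ are constant, and they are independent as $p$ runs over a basis of $\mathfrak f_\kappa$. So $\iota(\mathfrak f_i)$ spans a subbundle $H^i$ for $i\leq\kappa$. Put $H^{\kappa+1}=\fA'$. For $i+j\leq\kappa$, the condition $[\Gamma(H^i),\Gamma(H^j)]\subseteq\Gamma(H^{i+j})$ follows from $[\mathfrak f_i,\mathfrak f_j]\subseteq\mathfrak f_{i+j}$ and the Leibniz rule. For $i+j>\kappa$ it is automatic. We have thus defined a regular filtration.

We use on $G'$ the product of $\lambda_x$ with the Haar probability measure of $K$. Fubini's theorem then shows that $\varpi$ is a $*$-homomorphism which satisfies the stated bound.

It remains to find the image. Take a homogeneous basis of $\mathfrak f_\kappa$ which contains the $z_j$. Near a given unit, complete its image under $\iota$ to a frame of $\fA'$, using global sections of weight $\kappa+1$. The first components of this frame form a generating family $X'$ of $\cF$. In the corresponding exponential chart of $G'$, the projection to $G$ is $\exp_{X'}$. So, for $a\in\cS(\bG')$ supported over a compact subset of this chart,
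\begin{equation}\label{eq:push}
\varpi(a)=[\omega a]_{X'}.
\end{equation}
If $a$ is supported over $G'\setminus M$, then $\varpi(a)\in\cJ$. A partition of unity and Lemma \ref{lem:change} now give $\varpi(\cS(\bG'))\subseteq\cS(G,\cF)$.

Conversely, an element of $\cJ$ is the image of its pullback to $G'$. A family $[\phi]_X$ splits, by a partition of unity in $x$, into pieces lying over charts of the above kind. By Lemma \ref{lem:change}, each piece equals $[\phi']_{X'}$ modulo $\cJ$, with $\phi'$ supported over a compact subset of the chart. By \eqref{eq:push}, $[\phi']_{X'}=\varpi(\phi'/\omega)$.
\end{proof}

\paragraph{Proofs of the main results.}
\begin{proof}[Proof of Theorem \ref{A}]
Assume condition 1, and let $a\in M_n(\cS(G,\cF))$. By Proposition \ref{prop:lift}, we can lift the entries of $a$ to $\cS(\bG')$. There is a relatively compact subgroupoid $\Gamma\subseteq G$ such that all the lifts lie in $\cA=\cS_{\Gamma\times K}$. By Theorem \ref{thm:reg}, $\cA$ is complete and has a differential system. The map $\varpi:\cA\to A$ is continuous, because the norm of $A$ is bounded by the $I$-norm. Theorem \ref{C} gives
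$$f(a)\in M_n(\varpi(\cA))\subseteq M_n(\cS(G,\cF))$$
for both kinds of functional calculus. Note that the lift of a normal element need not be normal, and that Theorem \ref{C} does not require it to be.

Conversely, assume condition 2 or condition 3, and let $L\subseteq G$ be compact. Choose a nonnegative self-adjoint $a\in\cJ$ such that $\sup_t\norm{a_t}_I<1$ and $a_1>0$ on $L\cup L^{-1}$. Then $b=a(1-a)^{-1}$ belongs to $\cS(G,\cF)$, and $b_1=a_1+a_1*b_1$. Iterate this identity. Since $\norm{a_1^k*b_1}_\infty\leq\norm{a_1}_I^k\norm{b_1}_\infty\to0$, we get $b_1=\sum_{k\geq1}a_1^k$ pointwise. The function $a_1^k$ is nonnegative, and positive on $(L\cup L^{-1})^k$. So the compact support of $b_1$ contains the subgroupoid generated by $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lift $a$ to $\cS(\bG')$, replace the lift by its self-adjoint part, and apply Proposition \ref{prop:flat}. Integration over $K$ extends to a $*$-homomorphism $C^*(G\times K)\to C^*G$. This map is contractive and commutes with functional calculus, so it carries the estimate for the lift to the estimate for $a$.
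\end{proof}

\begin{rem}
Definition \ref{dfn:system} keeps one hypothesis of \cite{Moh}, namely that the leading coefficient $\sigma_i$ preserves adjoints. It cannot be removed from Theorem \ref{C}. Take $\cA=\C[z,z^{-1}]\subseteq C(S^1)$, with the inclusion and the map $\delta(a)(z)=a(2z)$, and let $\sigma=\delta$. Then $\overline\cA$ consists of functions which extend holomorphically to $1/2<|z|<2$, and it is not closed under either calculus. In the narrower setting of Example \ref{ex:Mohsen}, the map $\delta_{20}$ must also have lower order than $\delta$. We have not determined whether the hypothesis is needed in that setting.
\end{rem}

\end{document}
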